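\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Six Monodromy Types of Kodaira Fibrations of Genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flapan gave a list of five possible types of connected monodromy group for a Kodaira fibration of genus $3$, three of which she asserted to arise from general complete intersection curves. We give a short proof of this theorem, with one necessary correction: the list omits a sixth type, the norm one group of an indefinite quaternion algebra. We show that all six types arise from general complete intersection curves.
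\end{abstract}
\maketitle

\section{Introduction}
By a Kodaira fibration of genus $g$ we mean a smooth projective family $f\colon S\to B$ of complex curves of genus $g$, not all isomorphic, over a smooth complete connected curve. Kodaira's examples \cite{Kod} showed that a surface bundle over a surface can have non-zero signature. The signature is governed by the action of $\pi_1(B)$ on the homology $V=H_1(S_b,\Q)$ of a fiber, and a first invariant of this action is the following.

\begin{defn}
The \emph{connected monodromy group} $T$ of $f$ is the identity component of the Zariski closure, over $\Q$, of the image of $\pi_1(B,b)$ in $GL(V)$.
\end{defn}

\begin{question}
What are the possibilities for $T$ in the lowest genus, $g=3$?
\end{question}

Arapura \cite[Section 5.2]{Ara} obtained restrictions on $T$ in every genus. In genus $3$, the main theorem of Flapan \cite[Theorem 9.1]{Fla} lists five possibilities, asserts that three of them come from general complete intersection curves in subvarieties of $\A_3$, and leaves the other two open. Later work treats fibrations with invariant cohomology \cite{Bre}, higher-dimensional abelian varieties \cite{Fla2}, and explicit Hodge-generic complete curves in $\mathcal M_3$ \cite{GR}. We know of no other proof of Flapan's theorem.

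Our main result is Theorem \ref{main}, which determines $T$ as a group over $\Q$ together with its action on $V$. Over $\C$ it reads as follows.

\begin{thm}\label{complex}
For a Kodaira fibration of genus $3$, the group $T_\C$ is one of
\[
\begin{array}{lll}
\textup{(1a)}\ Sp(6),\qquad&\textup{(1b)}\ SL(2)^3,\qquad&\textup{(1c)}\ SL(3),\\[2pt]
\textup{(2a)}\ Sp(4),&\textup{(2b)}\ SL(2)^2,&\textup{(2c)}\ SL(2).
\end{array}
\]
Each case is realized by a general complete intersection Kodaira fibration.
\end{thm}

Case (2c) is missing from \cite{Fla}. Thus \emph{the theorem of \cite{Fla} is false as stated}, in that its list is not exhaustive. We prove it with this one case added, keeping all of its descriptions of groups and all of its existence statements. We also settle the two open cases, (1c) and (2b). Remarks \ref{rem:picard}, \ref{rem:quaternion} and \ref{rem:hecke} explain where we disagree with \cite{Fla}, which we cite in its arXiv version.

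The proof has two halves. The list comes from counting dimensions in the representation of the \emph{Hodge group} $Hg(V)$. If $J$ is the complex structure on $V_\R$, this is the smallest algebraic $\Q$-subgroup of $Sp(V)$ whose real points contain the circle $\{e^{\theta J}\}$. It is connected and reductive, its invariant subspaces are the Hodge substructures of $V$, and its commutant is the algebra $\End(V)$ of endomorphisms of the Hodge structure. As in \cite{Fla}, it is related to $T$ by the following theorem, which holds for any polarized integral variation of Hodge structure over a smooth connected variety.

\begin{thm}[Andr\'e {\cite[Theorem 1]{And}}]\label{andre}
For very general $b$, the group $T$ is a normal subgroup of the derived group $Hg(V)^{\der}$.
\end{thm}

For existence, we take a standard family of abelian threefolds and choose its lattice so that few members are polarized products. In the non-simple case this rests on one observation: an elliptic curve has degree at least $2$ with respect to a sum of two polarizations. This gives (2b) and (2c) at once. We then obtain (2a) by moving the Hilbert modular surface of (2b) in a pencil. We need none of the analysis of Hecke translates in \cite[Sections 6--8]{Fla}, nor Albert's classification, Ribet's theorem, or results on totally geodesic subvarieties. The one substantial tool that we add is Borcherds' product theorem, which supplies the pencil.

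Section \ref{sec:gci} recalls the complete intersection construction, and Section \ref{sec:restrictions} derives the list. Sections \ref{sec:simple} and \ref{sec:nonsimple} construct examples with $V$ simple and non-simple respectively. Section \ref{sec:main} assembles the main theorem.

\section{Kodaira Fibrations from Complete Intersections}\label{sec:gci}
Let $\A$ be the moduli space of principally polarized abelian threefolds with level $3$ structure, and let $\A^*$ be its Satake--Baily--Borel compactification. Let $N\subset\A^*$ be the union of the boundary and the locus of polarized products. It is closed of dimension $4$. By the Torelli theorem and \cite{OU}, the fine moduli space $\mathcal M_3[3]$ maps onto $\A^*\setminus N$ by a finite morphism.

\begin{defn}
An irreducible closed subvariety $Z\subset \A^*$ of positive dimension is \emph{admissible} if $Z\cap N$ has codimension at least $2$ in $Z$. For a curve this means that $Z\cap N=\emptyset$.
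\end{defn}

The next construction is standard; see \cite[Section 1.2.1]{Cat} and \cite[Proposition 2.1]{Fla}.

\begin{prop}\label{gci}
If $Z$ is admissible, then a general complete intersection curve $C\subset Z$ is the image of the base of a Kodaira fibration of genus $3$. If $C$ is very general, then the Jacobian of a very general fiber is a very general point of $Z$.
\end{prop}

\begin{proof}
The intersection $C$ of $\dim Z-1$ general hyperplane sections is an irreducible complete curve that misses $N$. Take for $B$ the normalization of a component of its preimage in $\mathcal M_3[3]$, and pull back the universal curve. Given countably many proper closed subvarieties of $Z$, a very general $C$ lies in none of them.
\end{proof}

Following \cite[Definition 2.2]{Fla}, we call these \emph{general complete intersection} Kodaira fibrations.

For a rational symplectic space $(V,\psi)$, let $\Sg(V)$ be the Siegel space of complex structures $J$ on $V_\R$ that preserve $\psi$ and satisfy $\psi(v,Jv)>0$ for $v\ne0$. Suppose that $\dim V=6$. A unimodular lattice $\Lambda\subset V$, with any level structure, gives a map $\pi\colon\Sg(V)\to\A$ with countable fibers. Call a $2$-dimensional rational subspace $P\subset V$ a \emph{splitting plane} if $\psi$ is unimodular on $P\cap\Lambda$. A product of dimension $3$ has an elliptic factor, so
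\begin{equation}\label{criterion}
\pi(J)\in N\iff J\text{ preserves }P_\R\text{ for some splitting plane }P.
\end{equation}

We will use the following classical families. Let $V=U\oplus W$ be an orthogonal decomposition, possibly with $U=0$. Fix $J_U\in\Sg(U)$, and regard $\Sg(W)$ as a subset of $\Sg(V)$ through $J\mapsto J_U\oplus J$. Let $X_L\subset\Sg(W)$ be the domain of complex structures commuting with an algebra $L$ acting on $W$, in one of these situations.
\begin{center}
\begin{tabular}{lll}
$L$&$X_L$&Baily--Borel boundary\\ \hline
$\Q$, with $\dim W\ge4$&$\Sg(W)$&codimension $\ge2$\\
totally real field, $W=L^2$&$\HH^{[L:\Q]}$&finite\\
imaginary quadratic field, signature $(2,1)$&$2$-ball&finite\\
indefinite quaternion division algebra, $W=L$&$\HH$&empty
\end{tabular}
\end{center}
At a very general point of $X_L$ we have $\End(W)=L$ \cite[Theorem 5]{Shi}. The map $\pi|_{X_L}$ factors through an arithmetic quotient $Y$ of $X_L$ and extends to a morphism $Y^*\to\A^*$ on the normal projective compactification of $Y$ \cite{BB,KK}. The last column describes $Y^*\setminus Y$. The image of $Y^*$ is the closure of $\pi(X_L)$. It is an irreducible variety of dimension $\dim X_L$, which we denote by $Z(X_L)$.

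\section{Restrictions on the Monodromy Group}\label{sec:restrictions}
Let $V$ be the homology of a very general fiber of a Kodaira fibration of genus $3$. The first step is the same as in \cite[Section 4]{Fla}.

\begin{lem}\label{moving}
The group $T$ is non-trivial. There is a decomposition of Hodge structures $V=U\oplus W$ such that $W$ is simple of dimension $4$ or $6$ and $T$ acts trivially on $U$.
\end{lem}

\begin{proof}
After a finite \'etale base change, the monodromy lies in $T$. If $T$ were trivial, the period map would lift to a map from the compact curve $B$ to a bounded domain. It would be constant, contradicting the Torelli theorem.

Since $b$ is very general and $T\subset Hg(V)$, each simple summand of $V$ extends to a subvariation over $B$. A summand of dimension $2$ gives a family of elliptic curves, whose $j$-invariant is constant because $B$ is compact. Its monodromy is therefore finite, and $T$ acts trivially on it. Hence some simple summand has dimension $4$ or $6$.
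\end{proof}

The next proposition is known \cite{Rib,MZ}, but a direct proof is short. The use of the two eigenvalues of $J$ is the usual one, as in \cite[Section 1.3]{Del}. We write $SL_L(W)$ for the $\Q$-group of $L$-linear automorphisms of $W$ of determinant $1$ over $L$, or of reduced norm $1$ if $L$ is a quaternion algebra. For $L$ imaginary quadratic, $SU_L(W)$ denotes $SL_L(W)\cap Sp(W)$.

\begin{prop}\label{list}
Put $L=\End(W)$. Then $L$ and the group $T\subset GL(W)$ are given by one row of the following table.
\begin{center}\upshape
\begin{tabular}{ccll}
&$\dim W$&$L$&$T$\\ \hline
(1a)&$6$&$\Q$&$Sp(W)$\\
(1b)&$6$&totally real cubic field&$SL_L(W)$\\
(1c)&$6$&imaginary quadratic field&$SU_L(W)$\\
(2a)&$4$&$\Q$&$Sp(W)$\\
(2b)&$4$&real quadratic field&$SL_L(W)$\\
(2c)&$4$&indefinite quaternion division algebra over $\Q$&$SL_L(W)$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
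Let $H=Hg(W)$, which is the image of $Hg(V)$ in $GL(W)$, and let $\mathfrak h$ be the Lie algebra of $H_\C$. By Theorem \ref{andre} and Lemma \ref{moving}, $T$ is a non-trivial connected normal $\Q$-subgroup of $H^{\der}$. The groups in the table are almost simple over $\Q$, so it suffices to prove the statement for $H^{\der}$.

Since $W$ is irreducible over $\Q$, we have
\[W_\C=(R_1\oplus\dots\oplus R_k)^{m},\qquad L\otimes\C=M_m(\C)^k,\]
where the $R_i$ are non-isomorphic, Galois conjugate, irreducible representations of $H$. Their common dimension $r$ is at least $2$, because $H$ is not abelian. As $W$ is a vector space over the division algebra $L$, the number $km^2$ divides $kmr\in\{4,6\}$. This leaves six triples:
\[(r,k,m)=(6,1,1),\ (2,3,1),\ (3,2,1),\ (4,1,1),\ (2,2,1),\ (2,1,2).\]

We claim that the image of $[\mathfrak h,\mathfrak h]$ in $\mathfrak{sl}(R_i)$ is $\mathfrak{sl}_r$ if $r\le3$, and $\mathfrak{sp}_r$ if $r\ge4$. The image is semisimple and irreducible, and it is symplectic if $r\ge4$. The only other candidates are $\mathfrak{sl}_2$ acting on $\Sym^e\C^2$ with $e=2,3,5$, and $\mathfrak{sl}_2\times\mathfrak{sl}_2$ acting on $\C^2\otimes\Sym^2\C^2$. In each of these cases, some ideal $\mathfrak{sl}_2$ of $\mathfrak h$ acts on some $R_i$ through copies of $\Sym^e\C^2$ with $e\ge2$. The component of the semisimple element $J\in\mathfrak h$ in any such ideal is zero, since otherwise $J$ would have at least three eigenvalues. The sum of all such ideals is defined over $\Q$. Its centralizer is then a proper $\Q$-subgroup of $H$ containing $\{e^{\theta J}\}$, which is impossible. This proves the claim.

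If $r\ge4$, then $L=\Q$, and the claim gives (1a) or (2a).

If $m=2$, then $L$ is a quaternion algebra. The group $H^{\der}$ lies in the $3$-dimensional group $SL_L(W)$, and so equals it. The real points of this group contain an infinite discrete subgroup, coming from the monodromy, so $L$ is indefinite. This is (2c).

Otherwise $L$ is a field of degree $k\in\{2,3\}$ with eigenspaces $R_i$. Taking adjoints for $\psi$ is a positive involution of $L$, the Rosati involution. Suppose first that it is trivial. Then $L$ is totally real and the $R_i$ are mutually orthogonal, hence symplectic. So $r=2$ and $H\subset SL_L(W)$, and $\mathfrak h$ is semisimple by Schur's lemma. The $k$ surjections $\mathfrak h\to\mathfrak{sl}(R_i)$ have distinct kernels, because the $R_i$ are non-isomorphic. Hence $H=SL_L(W)$, which is (1b) or (2b).

If the involution is non-trivial, then $L$ is imaginary quadratic and $R_2=R_1^*$. For $r=3$ the claim gives (1c). Suppose that $r=2$. Since $H$ is not abelian, $J$ is not scalar on $R_1$, so it has trace $0$ there. Then $H\subset SU_L(W)$, and therefore $R_1\cong R_1^*=R_2$, a contradiction.
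\end{proof}

\section{Existence: the Simple Case}\label{sec:simple}
The argument for the first two cases is essentially that of \cite[Proposition 5.1]{Fla}.

\begin{prop}\label{totallyreal}
Let $L$ be $\Q$ or a totally real cubic field. There is an admissible variety whose very general point has $\End(V)=L$.
\end{prop}

\begin{proof}
For $L=\Q$, take $\A^*$. For $L$ cubic, take $V=L^2$ with $\psi=\tr_{L/\Q}\circ\det$ and any unimodular lattice. Suppose that $J\in X_L\cong\HH^3$ preserves a splitting plane $P$. Then $J$ preserves $LP$, whose dimension is therefore even as well as divisible by $3$. So $LP=V$, and $J$ is determined by $J|_P\in\Sg(P)\cong\HH$. There are countably many planes $P$, so by \eqref{criterion} the threefold $Z(X_L)$ meets $N$ in dimension at most $1$.
\end{proof}

The rest of this section treats the open case (1c). It is not needed for any assertion of \cite[Theorem 9.1]{Fla}.

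\begin{prop}\label{picard}
There is an admissible surface whose very general point has $\End(V)=\Q(\sqrt{-3})$.
\end{prop}

\begin{proof}
Let $\delta=\sqrt{-3}$, $K=\Q(\delta)$ and $V=K^3$. Put
\[h(u,v)=\bar u_1v_1+\bar u_2v_2-\bar u_3v_3,\qquad Q(v)=h(v,v),\qquad\psi=\tr_{K/\Q}(h/\delta).\]
A point $J$ of the ball $X_K$ is given by a negative complex line $\ell\subset V_\R=\C^3$. It acts by $-\delta/\sqrt3$ on $\ell$ and by $\delta/\sqrt3$ on $\ell^\perp$.

We obtain $\Lambda$ by changing the unimodular lattice $\mathcal O_K^3$ at the prime $3$ only. Hermitian spaces over $K\otimes\Q_3$ are classified by their rank and their determinant modulo norms. So $V\otimes\Q_3$ has an orthogonal basis $e_1,e_2,e_3$ with $Q(e_j)=-3^{-j}$. Let $\Lambda\otimes\Z_3$ be spanned by the $e_j$ and the $f_j=3^j\delta e_j$. It is unimodular, because $\psi(e_j,f_j)=-2$. For $v=\sum (x_je_j+y_jf_j)$ we have
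\begin{equation}\label{diagonal}
-27\,Q(v)=9x_1^2+3x_2^2+x_3^2+3^5y_1^2+3^6y_2^2+3^7y_3^2.
\end{equation}
We show that each splitting plane $P$ is preserved by only finitely many $J\in X_K$. The algebraic set $Z(X_K)\cap N$ is then countable, hence finite. So let $J$ preserve $P$.

Suppose that $P$ is not a $K$-line. If $v\in\Lambda$ and $Q(v)=0$, then reducing \eqref{diagonal} modulo $3$, $9$ and $27$ shows that $3$ divides $x_3$, $x_2$ and $x_1$. Any two such vectors pair under $\psi$ to a multiple of $3$. Hence $Q|_P\neq0$. This form is $J$-invariant, so it is definite and $J|_P$ is one of its two rotations by a right angle. Each choice determines $J$ on $KP$. Now $J\ne\delta/\sqrt3$ on $KP$, because $\delta$ does not preserve $P$. So $\ell$ lies in $(KP)_\R$ and is determined as well.

Suppose that $P=Ku$. Then $\Lambda=(P\cap\Lambda)\oplus(P^\perp\cap\Lambda)$ is orthogonal for $Q$. Diagonalize $Q$ on both summands over $\Z_3$. The six coefficients in \eqref{diagonal} have distinct valuations, so they are unique up to order and squares of units, by the uniqueness of Jordan splittings \cite[92:2]{OM}. Thus $-Q$ represents a power of $3$ on $P\otimes\Q_3$. Since $3=\delta\bar\delta$, the number $-Q(u)$ is a local norm from $K$ at $3$. At a prime $p\ne3$, the lattice $(P\cap\Lambda)\otimes\Z_p$ is unimodular and free of rank one over $\mathcal O_K\otimes\Z_p$, so $-Q$ represents a unit on it. Units are norms at $p$, so $-Q(u)$ is a norm there too. By Hilbert reciprocity it is also a norm at the real place, that is, $Q(u)<0$. Thus $P_\R$ is a negative eigenline of $J$, and $\ell=P_\R$.
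\end{proof}

\begin{rem}\label{rem:picard}
According to \cite[Proposition 5.1]{Fla}, no general complete intersection realizes (1c). The proof finds curves of \emph{non-simple} abelian varieties on a Picard modular surface. Whether these are polarized products depends on the lattice, and for the lattice above only finitely many are.
\end{rem}

\section{Existence: the Non-simple Case}\label{sec:nonsimple}
Let $F=\Q(\sqrt s)$ be a real quadratic field, with $s\in\Z$. Let $\mathcal O=\Z[\sqrt s]$, and let $\mathcal O^\vee$ be its dual for the trace form. Choose $a\in\Z+\sqrt s$ such that $a-1$ is totally positive. Then $\mathcal O/a\mathcal O\cong\Z/d$, where $d>1$ is the norm of $a$. For $c\in F$, put
\[W=F^2,\qquad\Lambda_W=a\mathcal O\oplus\mathcal O^\vee,\qquad\psi_c\big((x,y),(x',y')\big)=\tr_{F/\Q}\big(c(x'y-xy')\big).\]
The form $\psi=\psi_1$ has type $(1,d)$ on $\Lambda_W$, and
\begin{equation}\label{sum}
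\psi=\psi_{1/a}+\psi_{(a-1)/a}.
\end{equation}
Both summands are integral on $\Lambda_W$. Both polarize every $J\in X_F$, because $1/a$ and $(a-1)/a$ are totally positive. (Sums of this kind are classical for $F=\Q(\sqrt5)$, where they embed Comessatti's surfaces in $\mathbb P^4$ \cite{Lan}.)

Let $\Lambda$ be the unimodular lattice with symplectic basis $e_1,f_1,e_2,f_2,e_3,f_3$, and let $V=\Lambda\otimes\Q$. Identify $(\Lambda_W,\psi)$ with the primitive sublattice $\langle e_1,f_1,e_2,df_2+e_3\rangle$. The plane $U=W^\perp$ meets $\Lambda$ in $\langle e_3,e_2+df_3\rangle$, so it is not a splitting plane. Fix $J_U\in\Sg(U)$ with $\End(U)=\Q$, that is, an elliptic curve without complex multiplication. Let $\Gamma=Sp(\Lambda_W,\psi)$.

\subsection{Real and Quaternionic Multiplication}
\begin{lem}\label{key}
Let $\gamma\in\Gamma$. If $J\in\gamma X_F$ and $\pi(J_U\oplus J)\in N$, then there is a non-zero morphism of Hodge structures $U\to W$. Moreover, $Z(\gamma X_F)\cap N$ is finite.
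\end{lem}

\begin{proof}
Transporting the action of $F$ and the forms $\psi_c$ by $\gamma$, we may assume that $\gamma=1$. Let $P$ be a splitting plane preserved by $J_U\oplus J$, and let $u,v$ be a positively oriented basis of $P\cap\Lambda$. If $P$ were contained in $W$, then \eqref{sum} would express $\psi(u,v)=1$ as a sum of two positive integers. So $P\not\subset W$, and we know that $P\ne U$. As the Hodge structure $P$ is simple, it is the graph of a non-zero morphism $\phi\colon U\to W$.

Since $\End(U)=\Q$, the plane $\phi(U)$ is not $F$-stable, so it spans $W$ over $F$. The equation $J\phi=\phi J_U$ therefore determines $J$. There are countably many rational linear maps $\phi$, so the algebraic set $Z(X_F)\cap N$ is countable, hence finite.
\end{proof}

\begin{prop}\label{quaternion}
Let $L$ be a real quadratic field or an indefinite quaternion division algebra over $\Q$. There is an admissible variety whose very general point has $V=U\oplus W$ with $\dim W=4$ and $\End(W)=L$.
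\end{prop}

\begin{proof}
For $L=F$, the surface $Z(X_F)$ is admissible by Lemma \ref{key}.

Let $L$ be a quaternion algebra. Being indefinite, it contains a real quadratic field $F$. Identify $W=F^2$ with $L$ by choosing a basis of $L$ as a left $F$-vector space. The $L$-linear complex structures on $W_\R=M_2(\R)$ are the right multiplications by square roots of $-1$. Let $X_L\cong\HH$ be one of the two components of this set. Its elements are $F$-linear, and they all induce the same orientations on the two real planes $W\otimes_F\R$. After multiplying one basis vector by an element of $F$ with suitable signs, we thus have $X_L\subset X_F$.

For $J\in X_L$, the space $\Hom(U,W)$ of morphisms of Hodge structures has dimension at most $2$ over $\Q$, because $\End(U)=\Q$. It is also a vector space over the $4$-dimensional division algebra $L$, so it is zero. By Lemma \ref{key}, the complete curve $Z(X_L)=\pi(X_L)$ misses $N$.
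\end{proof}

\begin{rem}\label{rem:quaternion}
This curve is a counterexample to \cite[Lemma 4.5]{Fla}, which is used there to exclude (2c). The proof of that lemma treats as contradictory the statements that a curve is a ball quotient and that it is a quotient of $\HH$, but $\HH$ is the $1$-dimensional ball. There is no conflict with the theorem of M\"oller, Viehweg and Zuo \cite{MVZ} that $\mathcal M_g$ contains no compact Shimura curve. That theorem concerns families of curves over an \'etale cover of a Shimura curve. Our base is a branched cover, as the Torelli map ramifies along the hyperelliptic locus.
\end{rem}

\subsection{Moving a Hilbert Modular Surface}
Let $\HH_2$ be the Siegel space of matrices $\Omega=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$. The paramodular group $\Gamma_d\subset Sp(4,\Q)$ is the stabilizer of the lattice of row vectors $\Z\oplus d\Z\oplus\Z\oplus\Z$. Let $\Gamma_d^+$ be its extension by the normalizing involution $\mu(\tau,z,\omega)=(d\omega,z,\tau/d)$. We use Borcherds' theorem \cite{Bor} in the following form; see also \cite[Section 3]{GPY}.

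\begin{thm}[Gritsenko--Nikulin {\cite[Theorem 2.1]{GN}}]\label{product}
Let $\sum c(n,r)q^n\zeta^r$ be a weak Jacobi form of weight $0$ and index $d$ with integer coefficients. There is a meromorphic modular form for $\Gamma_d^+$, of weight $c(0,0)/2$ and with a character of finite order, whose divisor is the sum of the $\Gamma_d^+$-orbits of the surfaces
\[n\tau+rz+d\omega=0\qquad(n,r\in\Z,\quad 0\le r\le d,\quad r^2>4dn),\]
taken with multiplicities $\sum_{j\ge1}c(j^2n,jr)$.
\end{thm}

From now on we take $s=3$ and $a=3+\sqrt3$, so that $a^2-6a+6=0$ and $d=6$.

\begin{lem}\label{function}
There is a $\Gamma$-invariant meromorphic function $\Phi$ on $\Sg(W)$ whose divisor of zeros has support $\Gamma X_F$.
\end{lem}

\begin{proof}
Use the basis $a,-1$ of the first summand of $W=F^2$ and the dual basis of the second. Then $\Lambda_W=\Z\oplus6\Z\oplus\Z\oplus\Z$, so that $\Sg(W)=\HH_2$ and $\Gamma=\Gamma_6$. Writing $a_1,a_2$ for the conjugates of $a$, the period matrices of the points of $X_F$ are
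\[\Omega=\sum_{i=1}^2t_i\begin{pmatrix}a_i^2&-a_i\\-a_i&1\end{pmatrix},\qquad t_1,t_2\in\HH.\]
Thus $X_F$ is the surface $\tau+6z+6\omega=0$. It is preserved by $\mu$.

Apply Theorem \ref{product} to the weak Jacobi form of weight $0$ and index $6$
\[\big(\vartheta(\tau,z)/\eta(\tau)\big)^{12}=q\,(\zeta^{1/2}-\zeta^{-1/2})^{12}+O(q^2),\]
where $\vartheta$ is the odd Jacobi theta function and $\eta$ is Dedekind's function \cite[Lemma 1.6]{Gri}. Here $c(n,r)=0$ for $n\le0$. So the weight is $0$, and only $(n,r)=(1,6)$ and $(1,5)$ contribute to the divisor. The coefficients depend only on $r^2-24n$ and $\pm r\bmod12$, so the terms with $j\geq2$ vanish. The multiplicities are therefore $c(1,6)=1$ and $c(1,5)=-12$. A power of the resulting function has trivial character and the required zeros.
\end{proof}

\begin{prop}\label{generic}
There is an admissible surface whose very general point has $V=U\oplus W$ with $\dim W=4$ and $\End(W)=\Q$.
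\end{prop}

\begin{proof}
As in Section \ref{sec:gci}, there is a morphism $\iota\colon Y^*\to\A^*$, where $Y$ is the quotient of $\Sg(W)$ by a subgroup of finite index in $\Gamma$. The threefold $Y^*$ is normal and its boundary has codimension $2$, so $\Phi$ extends to a rational function on it. Let $Y_t$, for $t\in\mathbb P^1$, be the pencil of surfaces defined by $\Phi$.

By Lemma \ref{function}, $\iota(Y_0)$ is a finite union of surfaces $Z(\gamma X_F)$. By Lemma \ref{key}, it meets $N$ in a finite set. The sets $\iota(Y_t)\cap N$ are the fibers of a closed subset of $\A^*\times\mathbb P^1$ over $\mathbb P^1$. By semicontinuity of fiber dimension, all but finitely many of them are finite.

Now choose a very general point $y\in Y$ and put $t=\Phi(y)$. Then $\iota(Y_t)\cap N$ is finite, and $\End(W)=\Q$ at $y$. Hence $\End(W)=\Q$ at a very general point of a component of $Y_t$ through $y$. The image of this component is the required surface.
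\end{proof}

\begin{rem}\label{rem:hecke}
The construction of (2a) in \cite{Fla} relies on Corollary 8.4 there, which says that the whole threefold $Z(\Sg(W))$ becomes admissible after a Hecke translation, that is, after a change of lattice. This never happens. For any unimodular $\Lambda$, the lattices $W\cap\Lambda$ and $U\cap\Lambda$ have isomorphic discriminant groups, so $W\cap\Lambda$ has type $(1,d)$ for some $d$. Thus $W$ contains a splitting plane, and the complex structures preserving it form a divisor $\HH\times\HH$ in $\Sg(W)$. This is why we pass to a surface.
\end{rem}

\section{The Connected Monodromy Groups in Genus $3$}\label{sec:main}
The groups $SL_L(W)$, for $L$ totally real, and $SU_L(W)$ are written $R_{L/\Q}SL({}_LW)$ and $SU(M,{}^-)$ in \cite{Fla}.

\begin{thm}\label{main}
Let $f\colon S\to B$ be a Kodaira fibration of genus $3$ with connected monodromy group $T$, and let $V=H_1(S_b,\Q)$ for very general $b$.
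\begin{enumerate}
\item If $V$ is simple and $L=\End(V)$, then one of the following holds:
\begin{enumerate}
\item $L=\Q$ and $T=Sp(V)$;
\item $L$ is a totally real cubic field and $T=SL_L(V)$;
\item $L$ is an imaginary quadratic field and $T=SU_L(V)$.
\end{enumerate}
\item Otherwise $V=U\oplus W$, with $U$ and $W$ simple of dimensions $2$ and $4$, and $T$ acts trivially on $U$. With $L=\End(W)$, one of the following holds:
\begin{enumerate}
\item $L=\Q$ and $T=Sp(W)$;
\item $L$ is a real quadratic field and $T=SL_L(W)$;
\item $L$ is an indefinite quaternion division algebra over $\Q$ and $T=SL_L(W)$.
\end{enumerate}
\end{enumerate}
Each of the six cases is realized by a general complete intersection Kodaira fibration. In cases \textup{(1b)}, \textup{(2b)} and \textup{(2c)}, every algebra $L$ of the stated kind occurs.
\end{thm}

\begin{proof}
The classification is Lemma \ref{moving} together with Proposition \ref{list}. It shows that $T$ is determined by the largest simple summand of $V$ and its endomorphism algebra. Propositions \ref{totallyreal}, \ref{picard}, \ref{quaternion} and \ref{generic} provide, in each case, an admissible variety whose very general point has the required summand and algebra. Proposition \ref{gci} turns each of these varieties into a general complete intersection Kodaira fibration.
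\end{proof}

\end{document}
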